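\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Prob}{Pr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\PSpace}{\textsc{PSpace}}

\title{A Short Proof for Nash Equilibria with a Binary Payoff\\ in Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ummels and Wojtczak characterised when a stochastic multiplayer game with
prefix-independent objectives has a Nash equilibrium with a given binary payoff.
For $\omega$-regular objectives, they showed that pure finite-state strategies
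suffice and that existence is decidable, in polynomial space in the case of
Muller objectives. We give a short proof of these results that assumes no theorem
about stochastic games or Markov decision processes. For $\omega$-regular
objectives, one induction on sets of vertices yields both the strategies and the
algorithm. For other prefix-independent objectives, we use only Borel
determinacy for games without chance.
\end{abstract}

\section{Introduction}

In a \emph{stochastic multiplayer game}, several players build an infinite path
through a finite graph. At some vertices a designated player picks the next
edge, and at the others it is drawn at random. Each player has her own set of
winning paths, and her payoff is the probability that the path belongs to this
set. Such games model reactive systems whose components pursue separate goals in
an uncertain environment.

A game may have many Nash equilibria, so it is natural to ask for one with a
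prescribed payoff. Ummels and Wojtczak \cite[Section~5]{UW09} answered this
question for \emph{binary} payoffs, which require some players to win almost
surely and all others to lose almost surely. Their main theorem has three parts.
First, for prefix-independent objectives, such an equilibrium exists iff the
payoff can be realised without visiting a vertex at which a losing player has
positive value, and the equilibrium can then be taken pure. Second, for
$\omega$-regular objectives, it can be taken finite-state. Third, its existence
is decidable for $\omega$-regular objectives, and in \PSpace{} for Muller
objectives.

Their proof rests on the quantitative theory of stochastic games. Pure strategies
come from the existence of optimal strategies for prefix-independent objectives
\cite{GH08}, which builds on the determinacy of stochastic games \cite{Mar98}.
Finite memory comes from positional optimal strategies for Rabin objectives
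\cite{CAH05}, after a reduction to parity objectives. The algorithm combines a
\PSpace{} procedure for stochastic Muller games \cite{Cha07a} with end components
\cite{Alf97} and linear programming. The journal version \cite{UW11} takes the
same route, and we know of no other proof.

We prove all three parts (Theorems~\ref{thm:main} and~\ref{thm:pspace}) without
any of these tools. The point is that a binary payoff only ever raises one
question about a zero-sum game: can one side win almost surely from \emph{every}
vertex of a given set? This question needs no optimal strategies and no
computation of values. For Muller objectives it has a recursive answer with a
combinatorial proof (Lemma~\ref{lem:muller}), and the recursion is itself the
\PSpace{} algorithm. For Borel objectives it is settled by a game without chance
(Lemma~\ref{lem:key}).

Beyond elementary probability, we use two classical theorems, both of which also
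underlie the original proof: the determinisation of $\omega$-automata and Borel
determinacy. The second and third parts do not need Borel determinacy. The
appendix derives the sharper upper bounds for special objectives. The results of
\cite{UW09} on stationary equilibria are independent of this theorem, and we do
not treat them.

\paragraph{Related Work.}
The characterisation, and the use of threats to enforce an equilibrium, are taken
from \cite{UW09}; see \cite{Umm08} for games without chance. The conclusion of
Lemma~\ref{lem:key} also follows from the results listed above. Our contribution
is the direct route, which adapts several known ideas.

The recursion for Muller games goes back to McNaughton \cite{McN93} and Zielonka
\cite{Zie98}. For games without chance, it was expressed through traps by
Grinshpun et al.\ \cite{GPRT} and by Liang et al.\ \cite{LKX}, whose formulation
is the closest to ours. Finite-state strategies for stochastic Muller games were
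obtained from Zielonka trees and attractors in \cite{Cha07a,Hor09}; we use
neither. Treating chance as a fair opponent is also a known device; see, e.g.,
\cite{BMMSS}.

Our game without chance is a discrete, turn-based version of Martin's auxiliary
game \cite{Mar98} (see also \cite{CP12}), and we translate its strategies as he
does. Restarting a strategy in order to win almost surely appears in
\cite{Cha07b,GH08,KMSW}. The last two papers monitor the quality of a nearly
optimal strategy and conclude with L\'evy's zero-one law. We avoid both steps,
because the auxiliary game itself signals when to restart.

\section{Preliminaries}

A \emph{stochastic multiplayer game (SMG)} $\calG$ has a finite set $\Pi$ of
players and is played on a finite directed graph with vertex set $V$, in which
each vertex $v$ has a non-empty set $v\Delta$ of successors. Player~$i$
\emph{controls} a set $V_i\subseteq V$ and has a Borel \emph{objective}
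$\Win_i\subseteq V^\omega$. The sets $V_i$ are pairwise disjoint. A vertex $v$
that nobody controls is \emph{stochastic} and carries probabilities $p(v,w)>0$,
$w\in v\Delta$, with sum~$1$. A \emph{history} is a non-empty finite path, and a
\emph{play} is an infinite path. We write $\Inf(\alpha)$ for the set of vertices
that a play $\alpha$ visits infinitely often.

\paragraph{Strategies and probabilities.}
A \emph{strategy} of player~$i$ maps each history ending in a vertex $v\in V_i$
to a distribution on $v\Delta$. It is \emph{pure} if it never randomises, and
\emph{finite-state} if it is pure and computed by a finite automaton that reads
the history. A \emph{profile} $\sigma$ consists of one strategy for each player.
Together with an initial vertex $v$, it defines the usual measure
$\Prob_v^\sigma$ on plays. We write $\Prob_v^\sigma(h)$ for the probability that
the play begins with~$h$. We need three elementary facts.
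\begin{itemize}
\item[(P1)] \emph{Let $B$ be a Borel set of plays. If
$\Prob_v^\sigma(h)\le\Prob_v^\tau(h)$ for every prefix $h$ of a play in $B$, then
$\Prob_v^\sigma(B)\le\Prob_v^\tau(B)$.} Indeed, the measure of $B$ is the infimum
of the sums of measures of cylinders that cover $B$, and cylinders that miss $B$
can be dropped from a cover.

\item[(P2)] \emph{Conditioned on a history $hw$ of positive probability under
$\sigma$, the play from $w$ onwards has law $\Prob_w^{\sigma[h]}$, where
$\sigma[h](g)=\sigma(hg)$.} The two measures agree on cylinders.

\item[(P3)] Call a play $\alpha$ \emph{fair} if $u\Delta\subseteq\Inf(\alpha)$
for every stochastic $u\in\Inf(\alpha)$. \emph{Under any profile, almost every
play is fair.} Indeed, for $w\in u\Delta$, the probability that, from a given
time on, $u$ is left $k$ times before the first visit to $w$ is at most
$(1-p(u,w))^k$.
\end{itemize}

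\paragraph{Subarenas.}
A \emph{subarena} is a non-empty set $U\subseteq V$ that contains some successor
of each of its vertices and all successors of each of its stochastic vertices.
Plays and strategies \emph{in $U$} are those of the game restricted to $U$. We
extend a strategy in $U$ to the whole game by choosing fixed successors once the
play has been outside~$U$.

\paragraph{Values and determinacy.}
A strategy \emph{guarantees} probability $r$ for an event from $v$ if, starting
at $v$, the event has probability at least $r$ whatever the other players do. The
\emph{value} $\val_i(v)$ is the supremum of the probabilities that player~$i$ can
guarantee for $\Win_i$ from $v$. We put
\[Z_i=\{v\in V:\val_i(v)=0\}.\]
\emph{Borel determinacy} \cite{Mar75} states that, in a finitely branching
two-player win/lose game with perfect information, no chance moves and a Borel
winning set, one of the players has a pure winning strategy.

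\paragraph{Objectives.}
An objective is \emph{prefix-independent} if adding or removing a finite prefix
never affects membership. A \emph{Muller objective} has the form
$\{\alpha:\Inf(\alpha)\in\calF\}$ with $\calF\subseteq2^V$, and is thus
prefix-independent. We allow any representation of $\calF$ with a polynomial-time
membership test. This covers lists of accepting sets over an arbitrary colouring,
as well as B\"uchi, co-B\"uchi, parity, Streett and Rabin conditions. An
objective is \emph{$\omega$-regular} iff it is recognised by a deterministic
finite automaton whose acceptance depends only on the set of states visited
infinitely often. Such an automaton can be computed from any of the usual
representations \cite{McN66}.

\section{Nash equilibria and the qualitative problem}

Fix an initial vertex $v_0$. The \emph{payoff} of a profile $\sigma$ is the
vector $(\Prob_{v_0}^\sigma(\Win_i))_{i\in\Pi}$. The profile is a \emph{Nash
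equilibrium} if no player can raise her own entry by changing only her own
strategy. The problem QualNE takes $(\calG,v_0)$ and a vector
$x\in\{0,1\}^\Pi$ as input, and asks whether $x$ is the payoff of some Nash
equilibrium.

Given $x$, we call player~$i$ a \emph{loser} if $x_i=0$. A profile is \emph{safe}
if, for each loser $i$, the play from $v_0$ almost surely visits only vertices of
$Z_i$. We write $W_x$ for the set of plays that are won by exactly the players
with $x_i=1$. Thus a profile has payoff $x$ iff it gives $W_x$ probability~$1$.

\section{Two-player zero-sum games}

In this section there are two players, Eve and Adam. Eve has a prefix-independent
objective $W$, and Adam has its complement. We write $s$ for either player and
$\bar s$ for the opponent.

Let $U$ be a subarena. An \emph{$s$-trap of $U$} is a subarena $X\subseteq U$
such that $v\Delta\cap U\subseteq X$ for every $v\in X$ controlled by $s$. It is
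\emph{proper} if $X\ne U$. A non-empty union of $s$-traps of $U$ is an $s$-trap
of $U$, and so is an $s$-trap of an $s$-trap of~$U$.

We begin with Muller objectives. Let $\calF_s$ be the family that defines the
objective of $s$, so that $\calF_s$ and $\calF_{\bar s}$ partition $2^V$. We say
that $s$ \emph{dominates} $U$ if $s$ has a finite-state strategy in $U$ such that
every fair play in $U$ consistent with it, from any vertex, is won by~$s$.

\begin{lemma}\label{lem:muller}
Let $W$ be a Muller objective. For each subarena $U$ and each player $s$, the
following are equivalent:
\begin{enumerate}
\item[(a)] $s$ dominates $U$;
\item[(b)] $\bar s$ dominates no $s$-trap of $U$;
\item[(c)] $s$ dominates every proper $s$-trap of $U$; moreover, $U\in\calF_s$ or
$s$ dominates some proper $\bar s$-trap of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a $\Rightarrow$ b) Otherwise, play the two dominating strategies against each
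other from a vertex of the trap. The play stays in the trap and is almost surely
fair, so some play is won by both players.

(c $\Rightarrow$ a) For a non-empty set $T\subseteq U$, let $X$ be the union of
all $s$-traps of $U$ that are disjoint from $T$. Then $X$ is empty or dominated
by $s$. Define a finite-state strategy $\sigma_T$ as follows. Inside $X$, it
follows a dominating strategy for $X$, started afresh at each entry. At each
vertex of $s$ outside $X$, it takes the successors in $U$ in cyclic order, one
per visit.

We claim that $s$ wins every fair play $\alpha$ in $U$ that is consistent with
$\sigma_T$ and avoids $T$. By fairness and the cyclic choices,
$X\cup\Inf(\alpha)$ is an $s$-trap of $U$. It is disjoint from $T$, so
$\Inf(\alpha)\subseteq X$. Hence a suffix of $\alpha$ stays in $X$ and follows
the dominating strategy, which proves the claim.

If $s$ dominates an $\bar s$-trap $Y$ of $U$, then $s$ plays $\sigma_Y$ until $Y$
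is reached, and a dominating strategy for $Y$ from then on. By the claim, this
wins every fair play. If $U\in\calF_s$, we may assume $|U|>1$. Then $s$ goes
through the vertices $u\in U$ cyclically, each time playing $\sigma_{\{u\}}$
until $u$ is reached. If one of these phases lasts forever, the claim applies.
Otherwise $\Inf(\alpha)=U\in\calF_s$.

(b $\Rightarrow$ c) By induction, assume the lemma for both players and all
smaller subarenas. Every proper $s$-trap of $U$ inherits (b), so $s$ dominates
it. Now suppose that $U\in\calF_{\bar s}$. Since $U$ is an $s$-trap of itself,
$\bar s$ does not dominate $U$. By (c $\Rightarrow$ a) for $\bar s$, there is a
proper $\bar s$-trap $X$ of $U$ that $\bar s$ does not dominate. By induction,
$s$ dominates an $\bar s$-trap of $X$, and this is a proper $\bar s$-trap of~$U$.
\end{proof}

We say that Eve \emph{wins} a subarena $U$ if, in the game restricted to $U$, she
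has a pure strategy that guarantees probability~$1$ for $W$ from every vertex.
Adam \emph{spoils} $U$ if, in that game, he can guarantee probability $1/4$ for
his objective from some vertex. These two cases exclude each other, and the next
lemma shows that one of them always holds.

\begin{lemma}\label{lem:key}
Let $W$ be a prefix-independent Borel objective. If Adam does not spoil a
subarena $U$, then Eve wins $U$. If $W$ is a Muller objective, then she wins $U$
iff she dominates~$U$.
\end{lemma}

\begin{proof}
First let $W$ be a Muller objective. If Eve dominates $U$, she wins $U$ by (P3).
If not, Adam dominates an Eve-trap of $U$ by Lemma~\ref{lem:muller}. By (P3) he
wins almost surely from there, so he spoils $U$. This proves both assertions for
Muller objectives.

For general $W$, put $\delta_n=2^{-n-2}$, so that $\sum_{n\ge1}\delta_n=1/4$. For
$v\in U$, we define a game $\calH_v$ without chance. The players build a play in
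$U$ from $v$ and keep a \emph{stake} $c\in(0,1]$, initially $1/2$. At a
controlled vertex, its owner moves and the stake is unchanged. If the $n$th move
starts at a stochastic vertex $u$, Eve makes an \emph{offer}: a family
$(c_w)_{w\in u\Delta}$ of multiples of $\delta_n$ in $[0,1]$ with
\begin{equation}\label{eq:offer}
\sum_{w}p(u,w)\,c_w\ge c.
\end{equation}
Adam replies by moving to some $w$ with $c_w>0$, and $c_w$ becomes the stake.
Both players always have a legal move. Eve wins if the sequence of vertices lies
in $W$. By Borel determinacy, one of the following two cases holds.

\emph{Case 1: Eve has a winning strategy in $\calH_v$ for every $v\in U$.} In the
stochastic game, an \emph{attempt} from $v$ simulates this strategy, treating the
moves of chance as Adam's replies. The attempt \emph{fails} if chance picks some
$w$ with $c_w=0$, and Eve then starts a new attempt from $w$. This defines a pure
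strategy in~$U$.

Fix a strategy of Adam, and count the stake of a failed attempt as~$0$. By
\eqref{eq:offer}, the expected stake of an attempt never decreases, so it stays
at least $1/2$. As stakes are at most~$1$, each attempt fails with probability at
most $1/2$, whatever happened before it. So almost surely some attempt lasts
forever. The play then has a suffix in $W$ and therefore lies in $W$. Hence Eve
wins~$U$.

\emph{Case 2: Adam has a winning strategy $\tau$ in some $\calH_v$.} In the
stochastic game from $v$, he simulates $\tau$ and supplies Eve's offers himself.
Suppose that the $n$th move starts at a stochastic vertex $u$ with stake $c$. For
$w\in u\Delta$, let $d_w$ be the least $c_w$ among the offers to which $\tau$
would now reply $w$, and let $d_w=1$ if there is no such offer. When chance picks
$w$, Adam continues the simulation with such an offer that attains $d_w$. If
there is none, the simulation \emph{fails}, and he plays arbitrarily.

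The numbers $d_w-\delta_n$ are multiples of $\delta_n$ in $[0,1]$. They do not
form an offer, since the reply $w$ of $\tau$ would contradict the definition of
$d_w$. So they violate \eqref{eq:offer}, that is,
\[\sum_w p(u,w)\,d_w<c+\delta_n.\]
Count the stake as~$1$ after a failure, so that the new stake is $d_w$ in either
case. Whatever Eve does, the expected stake never exceeds
$1/2+\sum_n\delta_n=3/4$. So the simulation fails with probability at most $3/4$.
If it never fails, Adam wins the play. Hence he spoils~$U$.
\end{proof}

\section{Equilibria with a binary payoff}

\subsection{Characterisation and finite memory}

Fix $(\calG,v_0)$ and $x\in\{0,1\}^\Pi$. For the next two lemmas, assume that all
objectives are prefix-independent. We use the following zero-sum games on the
graph of $\calG$. In $\calG_*$, Eve controls all non-stochastic vertices and has
objective $W_x$. In $\calG_i$, Adam is player~$i$ with objective $\Win_i$, and
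Eve controls the vertices of all other players. A \emph{witness} consists of
\begin{itemize}
\item a subarena $U\ni v_0$ that Eve wins in $\calG_*$, and
\item for each loser $i$, a set $U_i\supseteq U$ that, in $\calG_i$, is an
Adam-trap of $V$ and is won by Eve.
\end{itemize}

\begin{lemma}\label{lem:witness}
If some safe profile has payoff $x$, then there is a witness with $U_i=Z_i$ for
each loser~$i$.
\end{lemma}

\begin{proof}
Let $\sigma$ be such a profile, and let $U$ be the set of vertices that it visits
with positive probability. Then $U$ is a subarena, and $v_0\in U\subseteq Z_i$
for each loser $i$. For $v\in U$, take a history $hv$ of positive probability. By
(P2), the play from $v$ under $\sigma[h]$ almost surely stays in $U$ and lies in
$W_x$. So Adam, who has no moves in $\calG_*$, does not spoil $U$. By
Lemma~\ref{lem:key}, Eve wins~$U$.

Now let $i$ be a loser, and let $E$ be the event that the play leaves $Z_i$ or
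lies in $\Win_i$. We claim that
\begin{equation}\label{eq:zero}
\text{from no vertex of $Z_i$ can player~$i$ guarantee positive probability for $E$.}
\end{equation}
Since $V$ is finite, there is an $m\in(0,1]$ that she can guarantee for $\Win_i$
from every vertex outside $Z_i$. If she could guarantee $r>0$ for $E$, then by
switching strategy on first leaving $Z_i$ she would guarantee $mr$ for $\Win_i$.
This proves \eqref{eq:zero}.

Applied to the first move, \eqref{eq:zero} shows that neither player~$i$ nor
chance can leave $Z_i$, and that no other player is forced to. So $Z_i$ is an
Adam-trap of $V$ in $\calG_i$. Suppose that Adam spoils $Z_i$ by a strategy
$\rho$ from $v$. Given any strategy $\tau$ of Eve, redirect its moves out of
$Z_i$ to successors inside $Z_i$, obtaining a strategy $\tau'$ in $Z_i$. This
does not lower the probability of any history inside $Z_i$, so (P1) gives
\[\Prob_v^{\rho,\tau}(\text{not }E)\le\Prob_v^{\rho,\tau'}(\text{not }E)\le3/4.\]
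This contradicts \eqref{eq:zero}. By Lemma~\ref{lem:key}, Eve wins~$Z_i$.
\end{proof}

\begin{lemma}\label{lem:threat}
If there is a witness, then some pure Nash equilibrium has payoff $x$. For Muller
objectives, it can be taken finite-state.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau_i$ be pure strategies with which Eve wins $U$ and $U_i$.
A \emph{deviation} is a move of a player that differs from the one prescribed by
$\sigma$. In the profile $\sigma^*$, everybody follows $\sigma$ until the first
deviation. If it is made by a loser $i$, the others then follow $\tau_i$, started
at the vertex just reached. In all remaining situations, the players choose fixed
successors. Clearly $\sigma^*$ has payoff $x$. For Muller objectives, $W_x$ is a
Muller objective too, so $\sigma$ and all $\tau_i$ can be taken finite-state by
Lemma~\ref{lem:key}. Then $\sigma^*$ is finite-state, because deviations can be
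detected by running the automaton for~$\sigma$.

Only a loser $i$ could gain by changing her strategy. Suppose that she alone does
so. As $\sigma$ is pure, a history without a deviation is at most as likely as
under $\sigma$. By (P1), the plays in $\Win_i$ without a deviation have
probability~$0$. A first deviation is made by $i$ at a vertex of
$U\subseteq U_i$, and she cannot leave $U_i$. From then on she faces $\tau_i$, so
by (P2) she wins with conditional probability~$0$. Her payoff remains~$0$.
\end{proof}

We can now prove the first two parts of the theorem of Ummels and Wojtczak.

\begin{theorem}\label{thm:main}
Let $(\calG,v_0)$ be an SMG and $x\in\{0,1\}^\Pi$. Consider the assertions that
$x$ is the payoff of
\begin{enumerate}
\item a Nash equilibrium;
\item a safe profile;
\item a pure safe profile;
\item a pure Nash equilibrium;
\item a finite-state safe profile;
\item a finite-state Nash equilibrium.
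\end{enumerate}
If all objectives are prefix-independent, then each of 1--4 is equivalent to the
existence of a witness. If all objectives are $\omega$-regular, then 1 and 6 are
equivalent. If both hypotheses hold, then all six assertions are equivalent.
\end{theorem}

\begin{proof}
For prefix-independent objectives, every Nash equilibrium with payoff $x$ is
safe. Otherwise, some history of positive probability would end outside $Z_i$ for
a loser $i$, and she would obtain a positive payoff by switching strategy after
this history. This gives $1\Rightarrow2$, $4\Rightarrow3$ and $6\Rightarrow5$.
Lemmas~\ref{lem:witness} and~\ref{lem:threat} lead from 2 to a witness and from a
witness to 4. The implications $3\Rightarrow2$, $5\Rightarrow2$, $4\Rightarrow1$
and $6\Rightarrow1$ are trivial.

It remains to prove $1\Rightarrow6$ for $\omega$-regular objectives. For Muller
objectives, this follows from $1\Rightarrow2$ and the two lemmas. In general, run
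deterministic automata for all objectives in parallel, with joint state set $Q$,
initial state $q_0$ and transition function $\gamma$. Let $\calG'$ be the game on
$V\times Q$ in which $(v,q)$ has the successors $(w,\gamma(q,v))$, $w\in v\Delta$,
with owners and probabilities as in $\calG$. The acceptance conditions of the
automata define Muller objectives on $\calG'$. Histories from $(v_0,q_0)$
correspond bijectively to histories from $v_0$, and this correspondence preserves
payoffs and equilibria. So if 1 holds for $\calG$, then 6 holds for $\calG'$.
Storing $q$ in the memory of the strategies gives 6 for~$\calG$.
\end{proof}

\subsection{Computational complexity}

\begin{theorem}\label{thm:pspace}
QualNE can be solved in polynomial space for Muller objectives, and it is
decidable for $\omega$-regular objectives.
\end{theorem}

\begin{proof}
For Muller objectives, we enumerate all candidates $U,(U_i)_i$ for a witness. By
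Lemma~\ref{lem:key}, it suffices to be able to test whether Eve dominates a given
subarena. Condition (c) of Lemma~\ref{lem:muller} reduces this to the same test
for proper subsets, which we go through one at a time. The recursion has depth at
most $|V|$ and stores $O(|V|)$ bits on each level. For $\omega$-regular
objectives, we first construct the game $\calG'$ from the previous proof.
\end{proof}

\section{Conclusion}

An equilibrium with a binary payoff needs one set of vertices on which the
players together achieve the payoff, and for each loser one set on which the
others can punish her. Such sets can be found and exploited without the
quantitative theory of stochastic games. The method depends on the payoff being
binary, since only probabilities $0$ and $1$ are sure to be inherited by every
history of positive probability.

\section*{Appendix}

Nothing above depends on this appendix. Here we recover the sharper upper bounds
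of \cite{UW09}, using the same known algorithms as that paper:
\begin{itemize}
\item[(A)] Deciding whether $\val_i(v)=0$ is in NP if $\Win_i$ is a Streett
objective \cite{CAH05}, in $\mathrm{NP}\cap\mathrm{coNP}$ if it is a parity
objective \cite{CJH04}, and in P if it is a parity objective with a bounded number
of priorities \cite{CJH03}.
\item[(B)] In a one-player stochastic game with a Streett objective, almost-sure
winning is decidable in polynomial time \cite{Alf97,CAH05}.
\end{itemize}

\begin{proposition}
QualNE lies in NP for Streett objectives, in $\mathrm{NP}\cap\mathrm{coNP}$ for
parity objectives, and in P for parity objectives with a bounded number of
priorities.
\end{proposition}

\begin{proof}
Let $Z$ be the set of vertices that lie in $Z_i$ for every loser $i$. By
Theorem~\ref{thm:main}, we must decide whether Eve can almost surely stay in $Z$
and achieve $W_x$ in~$\calG_*$.

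For parity objectives, $W_x$ is a Streett objective of polynomial size. Compute
$Z$ by (A), make the vertices outside $Z$ absorbing, forbid them by one more
Streett pair, and apply (B). Both bounds follow, since
$\mathrm{P}^{\mathrm{NP}\cap\mathrm{coNP}}=\mathrm{NP}\cap\mathrm{coNP}$.

For Streett objectives, Lemma~\ref{lem:witness} shows that the answer is positive
iff Eve wins a subarena $U$ of $\calG_*$ with $v_0\in U\subseteq Z$. Adam has no
moves, so by Lemmas~\ref{lem:muller}(b) and~\ref{lem:key} she wins $U$ iff some
fair play in $U$ that lies in $W_x$ starts at each vertex of $U$. Equivalently,
each vertex of $U$ has a path in $U$ to a strongly connected subarena
$C\subseteq U$ that is an accepting set for $W_x$. We guess $U$, these sets $C$,
and certificates from (A) for $U\subseteq Z$.
\end{proof}

For Rabin objectives, \cite{UW09} claims membership in coNP. This fails unless
$\mathrm{NP}=\mathrm{coNP}$, and the journal version \cite{UW11} replaces it by
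$\mathrm{P}^{\mathrm{NP}[\log]}$-completeness. To see that the problem is
NP-hard, take a formula in conjunctive normal form, with one player for each
clause. One of the players moves through the variables cyclically, visiting one
of the two literals of each. A player wins if some literal of her clause is
visited infinitely often and its negation only finitely often, which is a Rabin
objective. A play won by everybody exists iff the formula is satisfiable, and a
profile that produces such a play is an equilibrium with payoff $(1,\dots,1)$.

\end{document}
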